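\documentclass[11pt]{amsart}

\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{corollary}{Corollary}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[Disjointness and the Multinorm Principle]{The Disjointness Conditions that Imply the Multinorm Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
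Let $L_1,\ldots,L_m$ be finite separable extensions of a global field, with Galois closures $E_1,\ldots,E_m$. We determine exactly which systems of linear disjointness and trivial intersection conditions on composita of these fields imply the multinorm principle. In particular, the principle holds for any three or more linearly disjoint extensions, whatever their Galois closures. It also holds for any family of more than $d^2-d+1$ pairwise linearly disjoint extensions of degree at most $d$, and this bound has the optimal order of magnitude.
\end{abstract}


\maketitle

\section{Introduction}

Let $K$ be a global field and let $L_1,\ldots,L_m$ $(m\geqslant 2)$ be finite extensions of $K$ inside a fixed separable closure $K^s$. We write $E_i$ for the Galois closure of $L_i$ over $K$, and $J_{L_i}$ for the idele group of $L_i$. The family $L_1,\ldots,L_m$ satisfies the \textit{multinorm principle} if
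\begin{equation}\tag{M}\label{M}
K^\times\cap\prod_{i=1}^m N_{L_i/K}(J_{L_i})=\prod_{i=1}^m N_{L_i/K}(L_i^\times).
\end{equation}
The left-hand side modulo the right-hand side is the Tate--Shafarevich group $\Sha^1(K,T)$ of the torus $T$ given by the equation $\prod_i N_{L_i/K}(x_i)=1$.

The early results on \eqref{M}, such as \cite[Proposition 3.3]{Hur} and \cite[Proposition 6.11]{PlR}, concern pairs in which one field satisfies the Hasse norm principle. Pollio and Rapinchuk \cite{PR} proved that for $m=2$ the condition $E_1\cap E_2=K$ is enough by itself. They noted that $L_1\cap L_2=K$ is not enough, nor is pairwise linear disjointness when $m=3$. They also asked whether it suffices that $L_1$ and $L_2$, rather than their Galois closures, be linearly disjoint. Demarche and Wei \cite[Theorem 1]{DW} then established \eqref{M} whenever
\begin{equation}\label{E:DW}
E_1\cdots E_r\cap L_{r+1}\cdots L_m=K\quad\text{for some } 1\leqslant r<m.
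\end{equation}
The obstruction has since been computed for two abelian extensions by Pollio \cite{Pol}, and for families with a cyclic member by Bayer-Fluckiger, Lee and Parimala \cite{BLP} (see also \cite{Lee}). Macedo \cite{Mac} gave an algorithm that computes it for any given family.

The purpose of this note is to find \textit{all} sufficient conditions of the same nature as \eqref{E:DW}. Put $\Omega=\{1,\ldots,m\}$. A \textit{term} is a nonempty product of some of the symbols $L_i$, $E_i$ $(i\in\Omega)$; it stands for the corresponding compositum. A \textit{condition} is a statement about terms of one of the following two types:

\vskip1mm

(D) \ $A_1$ and $A_2$ are linearly disjoint over $K$;

(I) \ $A_1\cap\cdots\cap A_r=K$.

\vskip1mm

\noindent A set $B\subset\Omega$ is a \textit{transversal} of a condition if each of its terms involves $L_i$ or $E_i$ for some $i\in B$. To a system $\cS$ of conditions we attach two combinatorial notions.

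\begin{itemize}
\item A set $B\subset \Omega$ with $|B|\geqslant2$ is \textit{loose} if it can be partitioned into two nonempty \textit{sides} $B^+$, $B^-$ such that, for each sign $\varepsilon$, every condition in $\cS$ has a term involving none of the symbols $E_i$ $(i\in B)$ and $L_i$ $(i\in B^\varepsilon)$. Otherwise $B$ is \textit{tight}.

\item \textit{Blocks} are defined recursively. Every two-element subset of $\Omega$ is a block. If blocks $B$ and $B'$ are transversals of the same condition in $\cS$, and either this condition has type (D) or both blocks are tight, then $B\cup B'$ is a block.
\end{itemize}

\begin{maintheorem}
Let $K$ be a global field and $\cS$ a system of conditions. The multinorm principle holds for every family $L_1,\ldots,L_m$ satisfying $\cS$ if and only if $\Omega$ is a tight block. In that case $T$ also has weak approximation.
\end{maintheorem}

The criterion is a finite check which does not depend on $K$. Here are three systems that pass it.

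\begin{corollary}
The multinorm principle and weak approximation hold in each of the following cases:

{\rm (1)} $m\geqslant3$ and $L_1,\ldots,L_m$ are linearly disjoint over $K$, or merely any three consecutive fields $L_i,L_{i+1},L_{i+2}$ are;

{\rm (2)} $m\geqslant3$, $L_1\cap L_2=K$, and each $L_i$ with $i\geqslant3$ is linearly disjoint from $L_1L_2$;

{\rm (3)} $E_1L_2\cdots L_r$ and $L_{r+1}\cdots L_m$ are linearly disjoint for some $1\leqslant r<m$.
\end{corollary}

Case (3) contains the theorem of \cite{PR} and the criterion \eqref{E:DW}, and shows that a single Galois closure is enough there. Cases (1) and (2) involve no Galois closure at all. Thus the question of Pollio and Rapinchuk, posed for three or more fields, has an affirmative answer. For $m=2$, on the other hand, tightness of $\Omega$ forces $E_1\cap L_2=K$ or $L_1\cap E_2=K$, so the restriction $m\geqslant3$ cannot be dropped.

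Pairwise linear disjointness fails the criterion for every $m$. We will see, however, that it becomes sufficient when the number of fields is large compared with their degrees: \textit{more than $d^2-d+1$ pairwise linearly disjoint extensions of degree at most $d$ always satisfy the multinorm principle} (Theorem \ref{T:degree}). For cyclic extensions of prime degree $p$ it is known that more than $p+1$ fields suffice (\cite[\S 8]{BLP}, \cite{Mac}). In general no linear bound exists, since for $d$ a power of $2$ there are counterexamples with $d^2/4+d/2+1$ fields.

All our proofs go through the following proposition. Let $F/K$ be a finite Galois extension containing all the $L_i$, and set $G=\Gal(F/K)$ and $H_i=\Gal(F/L_i)$. By a character we always mean a homomorphism to $\bC^\times$. A family of characters $\chi_i$ of $H_i$ $(i\in\Omega)$ is \textit{compatible} if $\chi_i(g)=\chi_j(g')$ whenever $g\in H_i$ and $g'\in H_j$ are conjugate in $G$, the case $i=j$ included. It \textit{extends} if there is a character of $G$ whose restriction to each $H_i$ is $\chi_i$.

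\begin{proposition}\label{P:1}
{\rm (1)} If for every $F$ every compatible family extends, then $L_1,\ldots,L_m$ satisfy the multinorm principle and $T$ has weak approximation.

{\rm (2)} If all decomposition groups of $F/K$ are cyclic and some compatible family does not extend, then the multinorm principle fails for $L_1,\ldots,L_m$.
\end{proposition}

This is in essence a dual form of the description of the obstruction given by Drakokhrust \cite{Drak} for one field and by Macedo \cite{Mac} for several; we include a short proof in \S 2. The Main Theorem is proved in \S 3. The idea is that compatible characters of two linearly disjoint fields, even when they do not extend, single out an irreducible representation of $G$. This representation propagates through a block, and tightness forces it to have dimension one. In \S 4 we give an example, prove the result on bounded degrees, and add two further criteria.

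\section{Proof of Proposition \ref{P:1}}

Let $\Gamma=\Gal(K^s/K)$ and $\Gamma_i=\Gal(K^s/L_i)$, and let $\Gamma_v\subset\Gamma$ denote a decomposition group at a place $v$. The character module $\widehat T$ of $T$ is given by the exact sequence
\begin{equation}\label{E:lattice}
0\to\bZ\to\bigoplus_{i}\bZ[\Gamma/\Gamma_i]\to\widehat T\to0 .
\end{equation}
Let $\Sha^2(K,\widehat T)$, resp.\ $\Sha^2_\omega(K,\widehat T)$, be the group of classes in $H^2(K,\widehat T)$ that vanish at all, resp.\ almost all, places. We use three classical facts:
\begin{itemize}
\item $\Sha^1(K,T)$ is dual to $\Sha^2(K,\widehat T)$ (Poitou--Tate duality, \cite[Ch.~VIII, \S6]{NSW});
\item the defect of weak approximation for $T$ is dual to $\Sha^2_\omega(K,\widehat T)/\Sha^2(K,\widehat T)$ (Voskresenski\u{\i}, \cite[\S 11.6]{Vos}; cf.\ \cite[\S1]{DW});
\item $H^3(\Gamma,\bZ)=H^2(\Gamma,\bQ/\bZ)=0$ (Tate, \cite[\S 6, Theorem 4]{Serre}).
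\end{itemize}

For a closed subgroup $\Delta\subset\Gamma$ we identify $H^2(\Delta,\bZ)$ with the group $X(\Delta)$ of continuous characters of $\Delta$. By Shapiro's lemma,
\[
H^2(\Delta,\bZ[\Gamma/\Gamma_i])=\bigoplus_{x\in\Delta\backslash\Gamma/\Gamma_i}X(\Delta\cap x\Gamma_ix^{-1}).
\]
So \eqref{E:lattice} and Tate's theorem identify $H^2(K,\widehat T)$ with the cokernel of the restriction map $X(\Gamma)\to\bigoplus_iX(\Gamma_i)$. Moreover, the class of $(\chi_i)$ vanishes at $v$ if and only if there is $f_v\in X(\Gamma_v)$ such that
\begin{equation}\label{E:local}
f_v(g)=\chi_i(x^{-1}gx)\quad\text{for all } i\in\Omega,\ x\in\Gamma,\ g\in\Gamma_v\cap x\Gamma_ix^{-1}.
\end{equation}

(1) Suppose that $(\chi_i)$ represents a class in $\Sha^2_\omega(K,\widehat T)$, and choose $F$ so large that each $\chi_i$ factors through $H_i$. Let $g\in H_i$ be conjugate to $g'\in H_j$. By Chebotarev's theorem, $g$ lifts to an element $\tilde g$ of a decomposition group $\Gamma_v$ for which \eqref{E:local} holds. Then $\chi_i(g)=f_v(\tilde g)=\chi_j(g')$. Hence $(\chi_i)$ is compatible, so it extends and its class is zero. Thus $\Sha^2_\omega(K,\widehat T)=0$, which gives both assertions.

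(2) Inflate the given characters $\chi_i$ to the groups $\Gamma_i$. A character of $\Gamma$ extending them would factor through $G$, so their class in $H^2(K,\widehat T)$ is nonzero. Let $G_v$ be the image of $\Gamma_v$ in $G$. By compatibility, the right-hand side of \eqref{E:local} defines a function on the union of the subgroups $G_v\cap xH_ix^{-1}$, and this function is a character on each of them. Since $G_v$ is cyclic, the intersections of these subgroups with any Sylow subgroup $P$ of $G_v$ form a chain. Hence some character of $P$ agrees with our function on all these intersections. The product of these characters over all $P$ satisfies \eqref{E:local}. Therefore $\Sha^2(K,\widehat T)\neq0$, and \eqref{M} fails. \hfill$\Box$

\section{Proof of the Main Theorem}

We keep the notation $F$, $G$, $H_i$. Set $N_i=\Gal(F/E_i)$, the largest normal subgroup of $G$ contained in $H_i$. For a term $A$, the group $H_A=\Gal(F/A)$ is the intersection of the groups $H_i$ and $N_i$ corresponding to the symbols in $A$. A condition of type (I) says that $H_{A_1},\ldots,H_{A_r}$ generate $G$, and one of type (D) says that $H_{A_1}H_{A_2}=G$. In either case the groups attached to the terms generate $G$.

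If $W$ is a complex representation of $G$ and $\psi$ is a character of a subgroup $H$, we write
\[
W^\psi=\{w\in W \mid hw=\psi(h)w \text{ for all } h\in H\}.
\]

\begin{lemma}\label{L:Mackey}
Let $H$, $H'$ be subgroups with $HH'=G$, and let $\psi$, $\psi'$ be characters of $H$, $H'$ that agree on $H\cap H'$. Up to isomorphism there is exactly one irreducible representation $W$ of $G$ with $W^\psi\neq0$ and $W^{\psi'}\neq0$. For this $W$ both spaces are lines.
\end{lemma}

\begin{proof}
There is only one $(H,H')$-double coset, so Frobenius reciprocity and Mackey's formula give
\begin{align*}
\sum_{W \text{ irreducible}}\dim W^\psi\cdot\dim W^{\psi'}&=\dim\Hom_G(\Ind_H^G\psi,\Ind_{H'}^G\psi')\\
&=\dim\Hom_{H\cap H'}(\psi,\psi')=1.\qedhere
\end{align*}
\end{proof}

In view of Proposition \ref{P:1}(1), the ``if'' part of the Main Theorem and the assertion about weak approximation follow from the next statement.

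\begin{proposition}\label{P:suff}
If $L_1,\ldots,L_m$ satisfy $\cS$ and $\Omega$ is a tight block, then every compatible family $(\chi_i)$ extends.
\end{proposition}

Fix fields satisfying $\cS$ and a compatible family. For a term $A$, all the $\chi_i$ whose index occurs in $A$ have the same restriction $\chi_A$ to $H_A$, and $\chi_A$, $\chi_{A'}$ agree on $H_A\cap H_{A'}$. We abbreviate $W^{\chi_i}$ to $W_i$ and $W^{\chi_A}$ to $W_A$. Thus $W_i\subset W_A$ if $i$ occurs in $A$.

We say that an irreducible representation $W$ \textit{carries} a set $B\subset\Omega$ if there are lines $\ell^+,\ell^-\subset W$, not necessarily distinct, such that each $W_i$ with $i\in B$ contains one of them. A representation of dimension one that carries $B$ is the same thing as a character of $G$ extending all $\chi_i$ with $i\in B$.

\begin{lemma}\label{L:tight}
If $W$ carries a tight set $B$, then $\dim W=1$.
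\end{lemma}

\begin{proof}
Let $i\in B$ and $0\neq w\in W_i$. For $n\in N_i$ and $g\in G$, compatibility gives
\[
n(gw)=\chi_i(g^{-1}ng)\,gw=\chi_i(n)\,gw .
\]
The vectors $gw$ span $W$, so $N_i$ acts on $W$ by scalars.

Partition $B$ into nonempty sets $B^+$, $B^-$ so that $\ell^\varepsilon\subset W_i$ for $i\in B^\varepsilon$. (If one line lies in all the $W_i$, take it for both $\ell^+$ and $\ell^-$ and use any partition.) As $B$ is tight, there are a sign $\varepsilon$ and a condition in $\cS$ each of whose terms $A$ involves some $E_i$ with $i\in B$ or some $L_i$ with $i\in B^\varepsilon$. In both cases $H_A$ preserves $\ell^\varepsilon$. These groups generate $G$, so $W=\ell^\varepsilon$.
\end{proof}

\noindent\textit{Proof of Proposition \ref{P:suff}.} Call a block \textit{active} if it is tight or is a transversal of a condition of type (D) in $\cS$. We show, by induction on the construction of blocks, that every active block is carried by some irreducible representation. Lemma \ref{L:tight} applied to $\Omega$ then completes the proof.

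Let $\{i,j\}$ be active. We claim that $L_i$ and $L_j$ are linearly disjoint. If $\{i,j\}$ is a transversal of a condition of type (D), then either $L_i$ and $L_j$ lie in different terms of it, or one of them lies in both terms and so equals $K$. If $\{i,j\}$ is tight then, after possibly interchanging $i$ and $j$, there is a condition each of whose terms contains $L_i$ or $E_j$. Hence $L_i\cap E_j=K$, and $E_j/K$ is Galois. The claim follows in all cases. So $H_iH_j=G$, and Lemma \ref{L:Mackey} yields a representation carrying $\{i,j\}$.

Now let $B\cup B'$ be formed from two transversals $B$, $B'$ of one condition, as in the definition of blocks. Both are active, so they are carried by representations $W$ and $W'$.

Suppose first that $B$ and $B'$ are tight. By Lemma \ref{L:tight}, $W$ and $W'$ are characters of $G$. For each term $A$ of the condition, both restrict to $\chi_A$ on $H_A$. Hence they are equal, and they carry $B\cup B'$.

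Suppose next that the condition has type (D), with terms $A_1$ and $A_2$. The spaces $W_{A_1}$, $W_{A_2}$, $W'_{A_1}$, $W'_{A_2}$ are nonzero. By Lemma \ref{L:Mackey} we may assume that $W'=W$, and $W_{A_1}$, $W_{A_2}$ are lines. If these lines coincide, they are $G$-stable, so $\dim W=1$ and $W$ carries $B\cup B'$. If they are distinct, they must be the two lines $\ell^+,\ell^-$ used for $B$, because each of them contains $\ell^+$ or $\ell^-$. For the same reason they are the two lines used for $B'$. So again $W$ carries $B\cup B'$. \hfill$\Box$

\vskip2mm

We turn to the converse. Choose a prime $p\neq\operatorname{char}K$. Every finite $p$-group is the Galois group of an extension of $K$ with cyclic decomposition groups (Lemma \ref{L:realize} in the appendix). By Proposition \ref{P:1}(2), it therefore remains to prove the following.

\begin{proposition}\label{P:nec}
Suppose that $\Omega$ is not a tight block. Then there are a finite $p$-group $G$, subgroups $H_1,\ldots,H_m$ satisfying the group-theoretic form of every condition in $\cS$, and a compatible family $(\chi_i)$ that does not extend.
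\end{proposition}

\begin{proof}
Consider the blocks that are maximal under inclusion. Let $\cL$ be the set of loose maximal blocks, and for each $B\in\cL$ fix sides $B^+,B^-$ as in the definition. Let $\cP$ consist of the tight maximal blocks together with the sides of the members of $\cL$. A side is a proper subset of a block, so $\cP$ and $\cL$ are disjoint. We record three properties.

\vskip1mm

(a) Any $i,j\in\Omega$, possibly equal, lie either in a common member of $\cP$ or on opposite sides of a member of $\cL$.

(b) Every condition in $\cS$ has at most one transversal in $\cP$. A condition of type (D) has at most one transversal in $\cP\cup\cL$.

(c) $\Omega\notin\cP$.

\vskip1mm

\noindent Indeed, (a) holds because $i$ and $j$ lie in a common maximal block. A side is not a transversal of any condition in $\cS$, by the definition of looseness, so (b) follows from maximality. Finally, (c) follows from our hypothesis.

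\vskip1mm

\noindent\textit{Construction.} For $B\in\cP$ let $G_B=\langle z_B\rangle$ be cyclic of order $p$. For $B\in\cL$ let $G_B$ be the group of upper unitriangular $3\times3$ matrices over $\bF_p$. It is generated by two elements $s_B^+$, $s_B^-$ of order $p$, whose commutator $z_B$ is central of order $p$. Put
\[
G=\prod_{B\in\cP\cup\cL}G_B,\qquad \zeta=\prod_{B\in\cP\cup\cL}z_B,\qquad U_i=\prod_{B\in\cP\cup\cL}U_{i,B},
\]
where
\[
U_{i,B}=\begin{cases}
G_B&\text{if } i\notin B,\\
\{1\}&\text{if } B\in\cP \text{ and } i\in B,\\
\langle s_B^\varepsilon\rangle&\text{if } B\in\cL \text{ and } i\in B^\varepsilon.
\end{cases}
\]
The element $\zeta$ is central of order $p$, and $\zeta\notin U_i$ by (a). With $\omega=e^{2\pi\sqrt{-1}/p}$, define
\[
H_i=\langle\zeta\rangle\times U_i,\qquad \chi_i(\zeta^au)=\omega^a\quad(u\in U_i).
\]

\noindent\textit{The family is compatible.} Let $\zeta^au\in H_i$ be conjugate to $\zeta^bu'\in H_j$, and take $B$ as in (a). If $i,j\in B\in\cP$, comparing components in $G_B$ gives $z_B^a=z_B^b$. Otherwise we may assume that $B\in\cL$, $i\in B^+$ and $j\in B^-$. The components in $G_B$ then have the form $z_B^a(s_B^+)^x$ and $z_B^b(s_B^-)^y$. Their images in $G_B/\langle z_B\rangle\simeq\bF_p^2$ coincide, so $x\equiv y\equiv0 \pmod p$. The components are thus central, and again $z_B^a=z_B^b$. In both cases $\omega^a=\omega^b$.

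\vskip1mm

\noindent\textit{The family does not extend.} Suppose that a character $f$ of $G$ extends it. For $B\in\cL$ we have $f(z_B)=1$, since $z_B$ is a commutator. For $B\in\cP$ we can choose $i\notin B$ by (c); then $z_B\in U_i$ and $f(z_B)=1$. Hence $f(\zeta)=1$, whereas $\chi_1(\zeta)=\omega$.

\vskip1mm

\noindent\textit{The conditions are satisfied.} The group $N_i$ contains $\zeta$ and all $G_B$ with $i\notin B$. It follows that for every term $A$:
\begin{itemize}
\item $\zeta\in H_A$;
\item $G_B\subset H_A$ if no index from $B$ occurs in $A$;
\item $s_B^\varepsilon\in H_A$ if $B\in\cL$ and $A$ involves none of the symbols $E_i$ $(i\in B)$ and $L_i$ $(i\in B^{-\varepsilon})$.
\end{itemize}
Fix a condition in $\cS$. By looseness, each of the elements $s_B^\pm$ $(B\in\cL)$ lies in $H_A$ for some term $A$ of this condition. So the subgroup generated by these $H_A$ contains $G_B$ for all $B\in\cL$. By (b) it contains $z_B$ for all $B\in\cP$ with at most one exception. As it also contains $\zeta$, it equals $G$. This settles type (I).

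Now let the condition have type (D). By (b), every factor $G_B$, with at most one exception $G_{B_0}$, lies in $H_{A_1}$ or in $H_{A_2}$. These factors are normal in $G$, so the set $H_{A_1}H_{A_2}$ is stable under multiplication by each of them. It thus suffices to show that this set projects onto $G_{B_0}$. The projections of both $H_{A_1}$ and $H_{A_2}$ contain $z_{B_0}$, which is enough if $B_0\in\cP$. If $B_0\in\cL$, each of $s_{B_0}^+$, $s_{B_0}^-$ lies in one of the two projections. Since $G_{B_0}$ is the product of its normal subgroups $\langle s_{B_0}^+,z_{B_0}\rangle$ and $\langle s_{B_0}^-,z_{B_0}\rangle$, we conclude that $H_{A_1}H_{A_2}=G$.
\end{proof}

This completes the proof of the Main Theorem.

\vskip2mm

\noindent\textit{Proof of the Corollary.} We write $A_1\perp A_2$ for a condition of type (D).

(1) Take the conditions $L_i\perp L_{i+1}$ and $L_iL_{i+1}\perp L_{i+2}$. The second one joins $\{i,i+2\}$ and $\{i+1,i+2\}$ into the block $\{i,i+1,i+2\}$. The first one joins this block to $\{1,\ldots,i+1\}$. By induction $\Omega$ is a block. Suppose it were loose. No side is a transversal, so $L_1L_2\perp L_3$ would place $1$ and $2$ on the side opposite to $3$. That side would be a transversal of $L_1\perp L_2$, a contradiction.

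(2) As in (1), the sets $\{1,2,i\}$ with $i\geqslant3$ are blocks, and any set containing one of them is tight. They are all transversals of the condition $L_1\cap L_2=K$, so their union $\Omega$ is a tight block.

(3) The pairs $\{i,j\}$ with $i\leqslant r<j$ are transversals of the given condition, so $\Omega$ is a block. One term involves $E_1$ and the other involves $L_m$, so the requirement for looseness fails for the side containing $m$. \hfill$\Box$

\section{Examples and Extensions}

\noindent\textbf{Example.} \textit{Three linearly disjoint fields need not satisfy \eqref{E:DW} in any order.} Let $K=\bQ$ and $L_i=\bQ(\sqrt{\alpha_i})$, where
\[
\alpha_1=3(1+\sqrt2),\qquad\alpha_2=5(1+4\sqrt{-1}),\qquad\alpha_3=7(5+\sqrt{17}).
\]
The factors in parentheses have norms $-1$, $17$ and $8$. The primes $3,5,7$ are unramified in $M=\bQ(\sqrt2,\sqrt{-1},\sqrt{17})$, and the valuations above them show that the $\alpha_i$ are independent modulo squares in $M$. Hence $[L_1L_2L_3:\bQ]=64$, and the three quartic fields are linearly disjoint. By the Corollary they satisfy the multinorm principle. On the other hand,
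\[
\sqrt{-1}\in E_1\cap L_2,\qquad\sqrt{17}\in E_2\cap L_3,\qquad\sqrt2\in E_3\cap L_1 .
\]
So \eqref{E:DW} fails for every ordering. Moreover none of the fields is Galois, so the family has no cyclic member. \hfill$\Box$

\vskip2mm

We now consider families that are only pairwise linearly disjoint.

\begin{theorem}\label{T:degree}
Let $K$ be a global field and $d\geqslant2$.

{\rm (1)} If $m>d^2-d+1$ and $L_1,\ldots,L_m$ are pairwise linearly disjoint of degree at most $d$ over $K$, then they satisfy the multinorm principle and $T$ has weak approximation.

{\rm (2)} If $d$ is a power of $2$ and $3\leqslant m\leqslant d^2/4+d/2+1$, then there are $m$ pairwise linearly disjoint Galois extensions of $K$ of degree $d$ for which the multinorm principle fails.
\end{theorem}

Thus for every $d$ the largest number of fields in such a counterexample of degrees at most $d$ lies between $d^2/16$ and $d^2$. We have not determined its exact value for $d>2$. For the second part we need a lemma.

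\begin{lemma}\label{L:cosets}
Let $X$ be a finite $\bF_2$-vector space, and let $C_1,\ldots,C_m$ be cosets of subspaces $X_1,\ldots,X_m$. Suppose that $|C_i\cap C_j|=1$ for $i\neq j$ and that $\bigcap_iC_i=\varnothing$. Then there are pairwise linearly disjoint Galois extensions $L_1,\ldots,L_m$ of $K$ which violate the multinorm principle and satisfy
\[
[L_i:K]=|X_i|,\qquad [L_1\cdots L_m:K]=|X_1+\cdots+X_m|.
\]
\end{lemma}

\begin{proof}
View $X$ as the character group of $G=\Hom(X,\{\pm1\})$, and realize $G$ over $K$ with cyclic decomposition groups (Lemma \ref{L:realize}). Let $H_i$ be the annihilator of $X_i$ and $L_i$ its fixed field. For $i\neq j$ we have $X_i\cap X_j=0$, so $L_i\cap L_j=K$. The elements of $C_i$ are exactly the extensions to $G$ of a certain character $\chi_i$ of $H_i$. The family $(\chi_i)$ is compatible because any two of the $C_i$ meet. It does not extend because they have no common point. Now apply Proposition \ref{P:1}(2).
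\end{proof}

\noindent\textit{Proof of Theorem \ref{T:degree}.} (1) Let $(\chi_i)$ be a compatible family, and let $C_i$ be the set of isomorphism classes of irreducible constituents of $\Ind_{H_i}^G\chi_i$. Then $|C_i|\leqslant d$, and $|C_i\cap C_j|=1$ for $i\neq j$ by Lemma \ref{L:Mackey}. We use the simplest case of Deza's sunflower theorem \cite{Deza}, which is proved as follows. Since $m-1>d(d-1)$, some $W\in C_1$ belongs to $C_i$ for at least $d+1$ indices $i$. A set $C_j$ not containing $W$ would meet these $d+1$ sets in distinct elements, which is impossible. Hence $W_i\neq0$ for all $i$. By Proposition \ref{P:1}(1), it remains to show that $n=\dim W$ equals $1$. Note that $n\leqslant d$.

We adapt the usual dimension count for mutually unbiased bases. Fix a $G$-invariant inner product on $W$, and let $\pi_i\in\End(W)$ be the orthogonal projection onto a line in $W_i$. It commutes with $H_i$, so the span $V_i$ of its $G$-conjugates is a quotient of $\bC[G/H_i]$. The translates of the line span $W$, and orthogonal projections onto linearly independent lines are linearly independent. Hence $\dim V_i\geqslant n$. The trace zero part $V_i^0$ of $V_i$ has dimension at least $n-1$, and by Schur's lemma it has no trivial constituent.

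For $i\neq j$ we have $H_iH_j=G$, so by Lemma \ref{L:Mackey} the trivial representation is the only common constituent of $\bC[G/H_i]$ and $\bC[G/H_j]$. Therefore the sum of the $V_i^0$ is direct, and
\[
m(n-1)\leqslant n^2-1 .
\]
If $n>1$, this gives $m\leqslant n+1\leqslant d+1\leqslant d^2-d+1$, a contradiction.

\vskip1mm

(2) For $d=2$, apply Lemma \ref{L:cosets} to the three two-element subsets of $\bF_2^2\setminus\{0\}$. Now let $d=2q$ with $q\geqslant2$, and put $V=\bF_q^2$. The quadratic form $\varphi(x,y)=xy$ on $V$ has polar form
\[
\beta(v,w)=\varphi(v+w)+\varphi(v)+\varphi(w)=\det(v,w).
\]
In particular, $\varphi$ is additive on every one-dimensional $\bF_q$-subspace $\ell\subset V$. Set
\[
X=V\times\bF_q\times\bF_2^2,\qquad C_\infty=\{0\}\times\bF_q\times\{(1,0),(0,1)\}.
\]
Then $C_\infty$ is a coset of size $2q$. Assign distinct points $e_\ell\in C_\infty$ to the $q+1$ subspaces $\ell$. For an affine line $\lambda=a+\ell$ in $V$, define
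\[
U_\lambda=\{(v,\varphi(v)+\beta(a,v),0)\mid v\in\ell\},\qquad P_\lambda=\{(u,\varphi(u),0)\mid u\in\lambda\}.
\]
Here $U_\lambda$ is a subgroup of order $q$, independent of the choice of $a\in\lambda$, and $P_\lambda=(a,\varphi(a),0)+U_\lambda$. Since $X$ has exponent $2$, the disjoint union
\[
C_\lambda=P_\lambda\cup(e_\ell+U_\lambda)
\]
is a coset of a subgroup of order $2q$.

Clearly $C_\lambda\cap C_\infty=\{e_\ell\}$. Let $\lambda'=a'+\ell'$ be a line different from $\lambda$. The last coordinate shows that $C_\lambda\cap C_{\lambda'}$ is the union of $P_\lambda\cap P_{\lambda'}$ and $(e_\ell+U_\lambda)\cap(e_{\ell'}+U_{\lambda'})$.

If $\ell\neq\ell'$, the first set is a single point. The second is empty, because a point in it would have first coordinate in $\ell\cap\ell'=0$ and would thus equal both $e_\ell$ and $e_{\ell'}$. If $\ell=\ell'$, the first set is empty. The second is $\{e_\ell\}$, because $a+a'\notin\ell$ and so $\beta(a+a',v)\neq0$ for all nonzero $v\in\ell$.

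We have found $q^2+q+1=d^2/4+d/2+1$ cosets of size $d$, any two of which meet in exactly one point. For nonparallel $\lambda$, $\lambda'$, the cosets $C_\infty$, $C_\lambda$, $C_{\lambda'}$ have no common point. Apply Lemma \ref{L:cosets} to any $m$ of our cosets that include these three. \hfill$\Box$

\vskip2mm

The Galois closures are linearly disjoint as a family exactly when $\prod_i[E_i:K]=[E_1\cdots E_m:K]$. The next proposition shows precisely how far this equality can be relaxed.

\begin{proposition}\label{P:defect}
If $m\geqslant3$ and
\[
\prod_{i=1}^m[E_i:K]<2^{m-2}\,[E_1\cdots E_m:K],
\]
then $L_1,\ldots,L_m$ satisfy the multinorm principle. For every $m\geqslant 3$ and every $K$, the principle can fail when the two sides are equal.
\end{proposition}

\begin{proof}
Suppose that a compatible family $(\chi_i)$ does not extend. Renumber so that $\chi_1,\ldots,\chi_s$ is a minimal subfamily that does not extend. We claim that
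\[
D_j:=E_j\cap E_1\cdots E_{j-1}\neq K\quad\text{for all } j\geqslant3 .
\]
If $j>s$ and $D_j=K$, then $L_1,\ldots,L_j$ satisfy the system in case (3) of the Corollary. By Proposition \ref{P:suff} the family $\chi_1,\ldots,\chi_j$ would extend, which is not so. If $3\leqslant j\leqslant s$, then for $t=1,2$ choose a character $f_t$ of $G$ extending all $\chi_i$ with $i\leqslant s$, $i\neq t$. Then $f_1\neq f_2$, while $f_1f_2^{-1}$ is trivial on $H_j$ and on $H_1\cap H_2$. Hence $L_j\cap L_1L_2\neq K$, and the claim follows. Therefore
\[
\frac{\prod_i[E_i:K]}{[E_1\cdots E_m:K]}=\prod_{j=2}^m[D_j:K]\geqslant2^{m-2},
\]
and Proposition \ref{P:1}(1) gives the first assertion.

For the second, let $e_1,\ldots,e_{m-1}$ be the standard basis of $X=\bF_2^{m-1}$. Apply Lemma \ref{L:cosets} with $C_i=\{0,e_i\}$ for $i<m$ and with $C_m$ the set of vectors of odd weight.
\end{proof}

Finally, the Main Theorem shows that for two fields \eqref{E:DW} cannot be weakened by conditions of types (D) and (I). It can be weakened if one also allows conjugates of the fields: composita of two conjugates can replace the Galois closure.

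\begin{proposition}\label{P:conj}
If $L_2$ is linearly disjoint from $L_1\,\sigma(L_1)$ for every $\sigma\in\Gal(K^s/K)$, then the pair $L_1,L_2$ satisfies the multinorm principle.
\end{proposition}

\begin{proof}
Let $(\chi_1,\chi_2)$ be compatible. Taking $\sigma=1$ we get $H_1H_2=G$, so Lemma \ref{L:Mackey} provides an irreducible $W$ in which $W_1$ and $W_2$ are lines. For $\sigma\in G$, let $\psi$ be the restriction of $\chi_1$ to $H=H_1\cap\sigma H_1\sigma^{-1}$. By compatibility, $W^\psi$ contains both $W_1$ and $\sigma W_1$. Since $HH_2=G$, the same lemma shows that $W^\psi$ is a line. Hence $W_1$ is $G$-stable, so $\dim W=1$ and $(\chi_1,\chi_2)$ extends. Now apply Proposition \ref{P:1}(1).
\end{proof}

\vskip5mm

\centerline{\sc Appendix. Extensions with cyclic decomposition groups.}

\vskip3mm

\begin{lemma}\label{L:realize}
Let $K$ be a global field. Let $G$ be either a finite $p$-group with $p\neq\operatorname{char}K$, or a finite elementary abelian $2$-group. Then there is a Galois extension $F/K$ with group $G$ all of whose decomposition groups are cyclic.
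\end{lemma}

\begin{proof}
The first case is part of the proof of Shafarevich's theorem on solvable Galois groups. We use \cite[Theorem 9.6.7]{NSW} (also \cite[Theorem 15]{SW}) with trivial base extension. It says that for $p\neq\operatorname{char}K$, the quotient of a free pro-$p$ group of finite rank by any term of its descending $p$-central series is the Galois group of an extension of $K$ whose completions at the ramified places are cyclic and totally ramified. The remaining decomposition groups are cyclic in any case. Every finite $p$-group is a quotient of such a group, and decomposition groups stay cyclic in Galois subextensions.

It remains to treat $G=(\bZ/2\bZ)^n$ in characteristic $2$. We construct quadratic extensions $F_1,\ldots,F_n$ and distinct places $v_1,\ldots,v_n$ inductively. Choose a new place $v_s$ that splits in $F_1,\ldots,F_{s-1}$. By the Riemann--Roch theorem there is $x_s\in K$ that has a pole of odd order at $v_s$, has no other pole, and vanishes at $v_1,\ldots,v_{s-1}$. Let $F_s$ be given by $y^2+y=x_s$. Then $F_s$ is ramified exactly at $v_s$, and every $v_t$ with $t\neq s$ splits in it. So $F=F_1\cdots F_n$ has group $G$, and its decomposition groups at the ramified places have order $2$.
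\end{proof}

\end{document}
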